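\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{The limiting distribution of the metric dimension of random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central and a local limit theorem for the metric dimension of a uniformly random labelled planar graph on $n$ vertices. The normal law for random trees and forests rests on an explicit formula for this parameter, whereas on planar graphs its computation is NP-hard. In place of a formula we prove a stability theorem: in almost every connected planar graph, deleting any $k$ edges changes the metric dimension by at most $kn^{o(1)}$.
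\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with distance function $d$, where vertices in different components are at distance $\infty$. For distinct vertices $u,v$ put
$$R(u,v)=\{w:\ d(u,w)\neq d(v,w)\}.$$
A set of vertices is \emph{resolving} if it meets every $R(u,v)$. The \emph{metric dimension} $\beta(G)$ is the least size of a resolving set, with the convention that a single vertex has dimension $1$.

The parameter goes back to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}, who found its value on trees. Unless the tree is a path, it equals the number of leaves minus the number of vertices of degree at least three that are joined to a leaf through vertices of degree two. Little of this survives in the presence of cycles. D\'{\i}az, Pottonen, Serna and van Leeuwen~\cite{DPSL} proved that the problem is NP-complete on planar graphs. The parameter is also fragile. Joining a new vertex to all vertices of a path raises it from $1$ to linear order. Deleting an edge raises it by at most $2$~\cite{EFKY}, but adding one can raise it exponentially~\cite{MOT}.

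Mitsche and Ru\'e~\cite{MR} turned the formula for trees into limit laws. They showed that the metric dimension is asymptotically normal for uniformly random trees and forests, and for $G(n,c/n)$ with $c<1$. Their closing remark explains that the lack of a similar formula is an obstacle already for components with one cycle. Komj\'athy and \'Odor~\cite{KO} used the formula to obtain laws of large numbers for other random trees. The order of magnitude in $G(n,p)$ above the connectivity threshold was studied by Bollob\'as, Mitsche and Pra\l at~\cite{BMP} and by D\'{\i}az, Hartle and Moore~\cite{DHM}.

The uniform model of~\cite{MR} is the simplest relative of the random planar graph of Denise, Vasconcellos and Welsh~\cite{DVW}. Let $P_n$ be uniform among the planar graphs on $\{1,\dots,n\}$, and let $G_n$ be uniform among the connected ones. McDiarmid, Steger and Welsh~\cite{MSW} showed that $P_n$ has linearly many pendant copies of any fixed connected planar graph, which implies that $\beta(P_n)$ has linear order. Normal laws for the numbers of edges, blocks and pendant copies were proved in~\cite{GN,GNR}, and Stufler~\cite{Stu} found the local limit of $G_n$. There are also normal laws for subgraph counts in subcritical classes~\cite{DRR} and for pattern counts in planar maps~\cite{Hai}. None of these results applies to the metric dimension, which is the optimum of a global problem, and to our knowledge nothing beyond its linear order has been published. Our main result determines its limit law.

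\begin{theorem}\label{thm:main}
There are constants $\mu>0$ and $\sigma>0$ such that
$$\frac{\beta(P_n)-\mu n}{\sigma\sqrt n}$$
converges in distribution to a standard normal variable. Moreover,
$$\sup_{k\in\mathbb Z}\left|\sigma\sqrt n\;\Prob(\beta(P_n)=k)-\frac1{\sqrt{2\pi}}\exp\left(-\frac{(k-\mu n)^2}{2\sigma^2n}\right)\right|\longrightarrow0.$$
Both statements also hold for $G_n$, with the same constants.
\end{theorem}

The proof depends on our second result, which says that the fragility described above is absent from almost all planar graphs. Write $V_r(G)$ for the largest number of vertices in a ball of radius $r$ in $G$.

\begin{theorem}\label{thm:stable}
Let $p\geq1$ and $\eps>0$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that $\E\,V_r(G_n)^p\leq Cn^{\eps}r^C$ for all $n,r\geq1$.
\item[(ii)] With probability $1-O(n^{-p})$, every set $A$ of edges of $G_n$ satisfies
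$$|\beta(G_n-A)-\beta(G_n)|\leq n^{\eps}|A|.$$
\end{itemize}
\end{theorem}

\textbf{Comparison with random forests.} In a tree the metric dimension can be marked by a variable in a generating function. In a planar graph, two leaves with a common neighbour still force one of them into every resolving set, but these forced vertices leave a hitting set problem that extends over the giant $3$-connected component. We do not solve that problem. We show that each of its constraints has polylogarithmic size, which together with the growth bound (i) gives the stability (ii). We then cut the graph into independent parts. A part with $k$ vertices has only about $k^{1/4}$ boundary edges, so by stability the cost of cutting is much smaller than the fluctuations $k^{1/2}$.

The cuts come from the bijection of Fusy, Poulalhon and Schaeffer~\cite{FPS}, which we use in the Boltzmann setting of Fusy~\cite{Fus}. The exponent $1/4$ is that of Chassaing and Schaeffer~\cite{CS}. Labelled trees were used to study distances in random planar graphs in~\cite{CFGN}. The principle that approximate additivity produces normal laws is familiar from Pittel~\cite{Pit} and, for Galton--Watson trees under locality assumptions, from~\cite{Jan,RSW}. The passage to the local limit law follows the smoothing idea of Davis and McDonald~\cite{DM}.

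\medskip
\textbf{Organization of the paper.} Section~\ref{sec:prel} collects the known results that we use. Section~\ref{sec:enc} encodes planar graphs by marked binary trees, and Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}. Section~\ref{sec:asym} contains the asymptotic analysis of the trees. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

\paragraph{\textbf{Notation}}
The letters $c$ and $C$ denote positive constants that may change from line to line, and a.a.s.\ means with probability tending to $1$. We write $|G|$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree. Let $\bb(G)$ be the sum of the metric dimensions of the components of $G$. A resolving set has to resolve each component and can miss at most one isolated vertex, so $\beta\leq\bb\leq\beta+1$.

A random variable is \emph{light} if all its moments are finite. By H\"older's inequality, if we condition a light variable on an event of probability at least $n^{-C}$, each of its moments becomes $O(n^\eps)$ for every $\eps>0$.

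\medskip
\paragraph{\textbf{Properties of random planar graphs}}
A \emph{network} is a connected graph with two ordered unlabelled \emph{poles} which is a single edge, or which is $2$-connected and planar once the poles are made adjacent. Let $\mathcal D(x)$ and $F(x)$ be the exponential generating functions of networks and of rooted connected planar graphs. A \emph{pendant copy} of a rooted graph is an induced copy joined to the rest of the graph by a single edge, incident with its root.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{itemize}
\item[(a)] \cite{BGW,GN} The numbers of planar graphs and of connected planar graphs on $n$ vertices are asymptotic to constant multiples of $n^{-7/2}\rho^{-n}n!$, where $\rho$ is the radius of convergence of $F$. The radius of convergence of $\mathcal D$ is $x_*=F(\rho)$. Each of $F$ and $\mathcal D$ extends analytically to a $\Delta$-domain at its radius $r$, where it equals $a_0-a_1(1-x/r)+O(|1-x/r|^{3/2})$ for some $a_0,a_1>0$.
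\item[(b)] \cite{GNR} A.a.s.\ $G_n$ has a $3$-connected component with $(\alpha+o(1))n$ vertices, where $\alpha\approx0.7346$. The number of vertices of $P_n$ outside its largest component is bounded in probability.
\item[(c)] \cite{MSW} For each rooted connected planar graph $H$ there is $c>0$ such that, with probability $1-O(e^{-cn})$, the graph $G_n$ has at least $cn$ pendant copies of $H$.
\end{itemize}
\end{theorem}

\paragraph{\textbf{Boltzmann laws}}
A network is \emph{dressed} by attaching a rooted connected planar graph at each vertex other than the poles. For a dressed network $D$, let $D^\circ$ be $D$ without its poles, let $D^+$ be $D$ with the poles made adjacent, and put $|D|=|D^\circ|$.

Give a structure with $k$ labelled vertices the weight $\omega=\rho^k/k!$. Rooted connected planar graphs have total weight $x_*$, and dressed networks have total weight $w_*=\mathcal D(x_*)$. Normalizing gives a random rooted graph $\bG$ and a random dressed network $\bD$. Call a random connected planar graph $X$ \emph{dominated} if
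$$\E\,\varphi(X)\leq C\sum_{k\geq1}k^{-3/2}\,\E\,\varphi(G_k)$$
for all non-negative graph parameters $\varphi$. A planar graph on $k$ vertices has $O(k)$ directed edges. Hence $\Prob(|\bG|=k)$ and $\Prob(|\bD|=k)$ are $O(k^{-5/2})$, and both $\bG$ and $\bD^+$ are dominated.

We use the standard decompositions of planar graphs in the following form; see~\cite{GNR,Fus}.
\begin{itemize}
\item[(B1)] The pairs $(G,K)$, where $G$ is a connected planar graph and $K$ is one of its $3$-connected components, arise uniquely from $K$ by attaching a rooted connected planar graph at each vertex and substituting a dressed network for each edge. We call these objects \emph{marks}. A single vertex or edge is a \emph{trivial} mark. The $3$-connected components of $G$ have $O(|G|)$ edges in total.
\item[(B2)] The network underlying $\bD$ is a single edge, or is obtained from a random \emph{skeleton} by substituting independent networks for its edges. There are three kinds of skeleton: a path, a bundle of parallel edges, and a $3$-connected planar graph with the edge between the poles removed. In the first two cases the number of edges has an exponential tail, and the substituted networks are copies of $\bD$ conditioned to be of certain kinds. In the third, \emph{polyhedral}, case they are unconditioned copies. Iterating, the subnetworks form a branching process with finitely many types.
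\item[(B3)] The root of $\bG$ lies in a Poisson number of independent blocks, and every other vertex of these blocks carries an independent copy of $\bG$. Thus the vertices of $\bG$ form a branching process. Choosing a neighbour of the root as second pole turns a block into a network, whose law is at most $C$ times that of the network underlying $\bD$.
\end{itemize}
The total progeny is $O(1+|\bD|)$ in (B2) and $|\bG|$ in (B3), so it has finite mean in both cases.

\begin{lemma}\label{lem:branch}
Consider a branching process with finitely many types whose total progeny has finite mean from every type.
\begin{itemize}
\item[(a)] Suppose that each individual $x$ carries a random variable $I_x$. Suppose also that, given the process up to generation $g$, the variables of generation $g$ are independent and centered, with uniformly bounded variances. Then $\sum_xI_x$ is square integrable.
\item[(b)] Suppose that each individual retains a random subset of its children, independently of their offspring and of other individuals. Suppose that for every $p$ the number retained has $p$-th moment at most $C_pr^{C_p}$. Then the number of individuals connected to the ancestor through retained children obeys bounds of the same form, uniformly in $r\geq1$.
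\end{itemize}
\end{lemma}

\begin{proof}
The mean matrix has spectral radius less than $1$. In (a), the $L^2$ norm of the sum over generation $g$ therefore decays geometrically.

For (b), give each individual a score equal to the mean total progeny of its type in the full process. Explore the retained individuals one at a time. At each step the total score of those waiting drops by at least $1$ in conditional mean, and its increment has $p$-th moment at most $C_p'r^{C_p}$. If the exploration survives $k$ steps, the martingale part of the total score is at least $k-C$. By Burkholder's inequality this has probability $O(r^{C_p}k^{-p/2})$, and $p$ is arbitrary.
\end{proof}

\paragraph{\textbf{Binary trees and dissections}}
From now on a \emph{tree} is a planted binary tree whose nodes are coloured black and white alternately. Each node has a left and a right \emph{slot}, holding either a child or a \emph{stem} (a half-edge). The root node has an additional \emph{root stem}. A tree $\tau$ with $m(\tau)$ nodes has $m(\tau)+2$ stems. Its height is denoted by $\hgt(\tau)$.

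A \emph{dissection} is a simple plane graph, properly coloured black and white, whose outer face is a hexagon and whose inner faces are quadrangles. A dissection with at least one inner vertex, or a simple quadrangulation with at least six faces, is \emph{irreducible} if each of its $4$-cycles bounds a face. Joining the two black vertices of every face is a bijection from irreducible quadrangulations to $3$-connected plane graphs~\cite[Section 3]{FPS}.

The \emph{closure} of a tree is defined by walking around it. Whenever a stem is followed by three edges, it is attached to the far end of the third one, enclosing a quadrangle, and from then on it counts as an edge. When this is no longer possible, the remaining stems are attached to a surrounding hexagon in the unique way that creates only quadrangles.

\begin{theorem}[\cite{FPS}]\label{thm:FPS}
The closure is a bijection between unrooted binary trees with $m\geq1$ nodes and irreducible dissections with $m$ inner vertices. Each such dissection with a distinguished black outer vertex arises from exactly $m+2$ pairs consisting of a planted tree and a black vertex of its hexagon.
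\end{theorem}

\section{The encoding}\label{sec:enc}

\subsection{Labels and levels}
Give the root the \emph{label} $0$ if it is black and $1$ if it is white. The left and right children of a node $v$ receive the labels $\ell(v)-1$ and $\ell(v)+1$. Black nodes then have even labels.

Walking around the tree, left slots first, we meet three corners of $v$, and we give them the \emph{levels} $\ell(v)$, $\ell(v)+2$ and $\ell(v)+4$. The level falls by $1$ along each side of an edge and rises by $2$ across a stem. We continue the walk periodically, so that each tour raises the level by $6$.

Number the vertices of the hexagon by the residues modulo $6$. Let $s$ be a stem followed by a corner of level $a$. For $0\leq j\leq3$, let $v_j(s)$ be the node at the first corner after $s$ of level $a-j$. If there is no such corner, let it be the hexagon vertex $a-j$. Then
\begin{equation}\label{eq:face}
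\text{the stem $s$ becomes the edge $v_0(s)v_3(s)$ and closes the face $v_0(s)v_1(s)v_2(s)v_3(s)$.}
\end{equation}
Indeed, by induction on the number of closed stems, each edge of the current boundary stands for a stretch of the walk that ends on first going below its starting level. The stems left at the end are those after which the level $a-3$ is never reached. For these the rule creates only quadrangles, so it agrees with the closure.

\subsection{From trees to planar graphs}
A \emph{sun} in a graph is a triangle $t_1t_2t_3$ of vertices of degree $4$, together with three further distinct vertices $b_1,b_2,b_3$, such that $t_i$ is adjacent to $b_i$ and $b_{i+1}$ (indices modulo $3$). It is \emph{ordered} if the numbering is specified. Let $N(G)$ be the number of suns in $G$. This parameter is additive over components, and it changes by a bounded amount when an edge is deleted.

Let $b_1b_1'b_2b_2'b_3b_3'$ be the hexagon of an irreducible dissection, with the $b_i$ black. Fill the outer face with a second hexagon $t_1't_1t_2't_2t_3't_3$, the spokes $b_it_i'$ and $b_i't_i$, and a vertex adjacent to $t_1,t_2,t_3$. The black diagonals of the nine new faces form a sun.

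\begin{lemma}\label{lem:sun}
This construction is a bijection between irreducible dissections with a distinguished black outer vertex $b_1$ and isomorphism classes of $3$-connected planar graphs with at least $12$ edges and an ordered sun.
\end{lemma}

\begin{proof}
A path through the filling between two vertices of the outer hexagon has length at least $3$, with equality only for consecutive vertices. So every $4$-cycle using a spoke bounds a face. The other $4$-cycles lie in the dissection or in the filling and also bound faces. Hence the quadrangulation is irreducible.

Conversely, take a $3$-connected planar graph with at least $12$ edges and an ordered sun. Its embedding is fixed by the cyclic order of $b_1,b_2,b_3$. Every vertex outside the sun has three disjoint paths to $b_1,b_2,b_3$, and if there is no such vertex the graph is the octahedron. Thus the four triangles of the sun are non-separating, and so they bound faces. The remaining faces at $t_1,t_2,t_3$ are distinct, because faces are bounded by induced cycles. The quadrangulation therefore contains the filling, and removing it leaves an irreducible dissection.
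\end{proof}

A \emph{marked tree} has a rooted connected planar graph at each black node and a dressed network at each stem other than the root stem. Its \emph{size} $|\tau|$ is the sum of the sizes of its marks. A \emph{frame} consists of a choice of $b_1$ and of marks for the root stem and for the six vertices and nine edges of the sun.

A marked tree and a frame determine a $3$-connected graph $K$, by Lemma~\ref{lem:sun}, and a connected planar graph $\Gamma$, by (B1). Here the mark of a stem is substituted for the black diagonal of the face it closes, with the first pole at the higher level. Note that $e(K)=m(\tau)+11$.

By Theorem~\ref{thm:FPS} and Lemma~\ref{lem:sun}, the total weight of the framed marked trees that give a pair $(G,K)$ with $e(K)\geq12$ is proportional to
\begin{equation}\label{eq:law}
\omega(G)\,(e(K)-9)\,N(K).
\end{equation}
The sum of~\eqref{eq:law} over $K$ is $O(\omega(G)|G|^2)$, so the total weight is finite. Normalizing, we obtain a random marked tree $\bT$ and an independent random frame. From now on $\Gamma$ and $K$ denote the associated random graphs. Their joint law is proportional to~\eqref{eq:law}, and $\Gamma$ is dominated.

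We also need to go in the other direction. Take a pair $(G,K)$ as in (B1) and one of the $4e(K)$ ordered pairs $(ab,ac)$ of edges that are consecutive on a face of $K$. Deleting the corresponding edge of the quadrangulation of $K$ leaves an irreducible dissection. Filling its hexagon amounts to deleting $ab$ and $ac$ from $K$ and attaching a sun to $a,b,c$. Move the marks of $ab$ and $ac$ to two prescribed edges of the sun, and give the other new edges and vertices trivial marks.

We call this operation \emph{insertion}. It is injective, and it produces a pair $(G',K')$ with an ordered sun and $|G'|=|G|+3$. The graphs $G$ and $G'$ coincide after the deletion of three and six vertices respectively.

\begin{lemma}\label{lem:insert}
\leavevmode
\begin{itemize}
\item[(a)] If $\mathcal A$ is a set of pairs and $\mathcal A'$ is the set of pairs obtained from them by insertion, then
$$\sum_{(G,K')\in\mathcal A}e(K')^2\,\omega(G)\leq C\,\Prob((\Gamma,K)\in\mathcal A').$$
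\item[(b)] Condition $\bD$ to be polyhedral. Perform an insertion in $\bD^+$ with $a,b$ the poles, and root the resulting tree $\tau$ at a uniformly chosen stem. The law of $\tau$ and its frame is at most $C/m(\tau)$ times the law of $\bT$ and its frame.
\end{itemize}
\end{lemma}

\begin{proof}
Insertion is injective and preserves weights up to a constant factor. In (a), a component with $e$ edges admits $4e$ insertions, and each result arises from $e-2$ trees. In (b), each stem is chosen with probability $1/(m(\tau)+2)$.
\end{proof}

\subsection{Enumeration}
Let $\bT_\bullet$ and $\bT_\circ$ be $\bT$ conditioned on a black and on a white root. The generating functions of the two classes, counted by size, satisfy
\begin{equation}\label{eq:system}
T_\bullet=F(x)\bigl(\mathcal D(F(x))+T_\circ\bigr)^2,\qquad T_\circ=\bigl(\mathcal D(F(x))+T_\bullet\bigr)^2 .
\end{equation}
Evaluating at $x=\rho$ shows that $\bT$ is a branching process. Each slot of a black node holds a child with probability $p_\bullet=T_\circ/(w_*+T_\circ)$, and each slot of a white node does so with probability $p_\circ=T_\bullet/(w_*+T_\bullet)$, all independently. Given the shape, the marks are independent copies of $\bG$ and $\bD$.

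\begin{lemma}\label{lem:local}
We have $4p_\bullet p_\circ=1$. For some $c_0>0$,
$$\Prob(|\bT_\bullet|=n)\sim c_0n^{-3/2},\qquad\Prob(|\bT_\circ|=n)\sim2p_\circ c_0n^{-3/2}.$$
\end{lemma}

\begin{proof}
The tree is finite, so it is not supercritical. By Theorem~\ref{thm:known}(b) and Lemma~\ref{lem:insert}(a), $\Prob(m(\bT)\geq n/2)\geq cn^{-3/2}$. So it is not subcritical either, since its offspring numbers are bounded.

Write~\eqref{eq:system} as $T_\bullet=\Phi(F,\mathcal D(F),T_\bullet)$, where $\Phi(a,b,z)=a(b+(b+z)^2)^2$. At $x=\rho$ we have $\Phi_z=4p_\bullet p_\circ=1$, while $\Phi_a$, $\Phi_b$ and $\Phi_{zz}$ are positive. Near this point the solution of $z=\Phi(a,b,z)$ therefore has the form $g(a,b)-h(a,b)\sqrt{1-a/r(b)}$, with $g,h,r$ analytic, $h>0$ and $r'<0$; see~\cite[Section 2.2]{Drm}. Substituting the expansions of Theorem~\ref{thm:known}(a) gives
$$T_\bullet(x)=T_\bullet(\rho)-c\sqrt{1-x/\rho}+O(|1-x/\rho|).$$
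At the other points of the circle $|x|=\rho$ we have $|F(x)|<x_*$, so $|\Phi_z|<1$ and $T_\bullet$ is analytic there. The transfer theorem~\cite{FS} gives the first estimate, and the second follows from~\eqref{eq:system}.
\end{proof}

Let $Z_g$ be the number of nodes in generation $g$, and put $q_h=\Prob(\hgt(\bT_\bullet)\geq h)$. The black nodes form a critical Galton--Watson process with bounded offspring. Hence~\cite{AN}, for either root colour and all integers $p\geq1$,
\begin{equation}\label{eq:GW}
\Prob(\hgt(\bT)\geq h)\asymp h^{-1},\qquad\E Z_g^p=O(g^{p-1}),\qquad\Prob(m(\bT)\geq M)\asymp M^{-1/2}.
\end{equation}

We shall use the spine decomposition~\cite{LPP}. Bias $\bT$ by $Z_g$ and choose a uniform node of generation $g$. The path to this node takes independent uniform left and right steps. The marks and the other slots along the path, and the subtree of the chosen node, are independent and distributed as in $\bT$. Each node of the path has a side subtree with more than $M$ nodes with probability at least $cM^{-1/2}$, so
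\begin{equation}\label{eq:thin}
\Prob(\hgt(\bT)\geq h,\ m(\bT)\leq M)\leq\E[Z_h;\,m(\bT)\leq M]\leq Ce^{-ch/\sqrt M}.
\end{equation}
The labels along the path form a simple random walk. By Hoeffding's inequality and a sum over $g$, there is a light variable $\Lambda\geq1$ such that
\begin{equation}\label{eq:labels}
|\ell(v)|\leq\Lambda\,(1+g)^{3/5}\quad\text{for every node $v$ of every generation $g$.}
\end{equation}

\section{Stability: proof of Theorem~\ref{thm:stable}}\label{sec:stable}

\subsection{The growth of balls}
Let $\ell_{\min}$ be the least label in $\bT$.

\begin{lemma}\label{lem:low}
For $r\geq1$, the number of nodes of $\bT$ with label at most $\ell_{\min}+r$ exceeds $t$ with probability at most $C\exp(-ct/r^6)$.
\end{lemma}

\begin{proof}
The shape of the tree is invariant under exchanging left and right at any node. So, given that generation $4r^2$ is not empty, the path to a uniform node of it is a simple random walk. By~\eqref{eq:GW}, with probability at least $cr^{-2}$ this generation contains a node whose label is lower than that of the root by more than $r$. The generations up to $4r^2$ contain more than $Ar^4$ nodes with probability at most $C/(Ar^2)$. Fix $A$ large. Then a breadth-first search that processes $Ar^4$ nodes discovers such a label with probability at least $cr^{-2}$, for either root colour.

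Fix an integer $a$ and explore $\bT$ by repeatedly taking a discovered but unprocessed node. If its label exceeds $a+r$, just reveal its children. Otherwise run the search above in its subtree, and call this a trial. Given the past, each trial discovers a label below $a$ with probability at least $cr^{-2}$. All nodes with label at most $a+r$ are processed during trials. So if $\ell_{\min}=a$ and there are more than $t$ such nodes, then at least $t/(Ar^4)$ trials fail. This has probability at most $\exp(-c't/r^6)$.

Sum over $a\geq-u$, add $\Prob(\hgt(\bT)\geq u)\leq C/u$, and take $u=\exp(c't/(2r^6))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(i)]
Say that a family of random variables indexed by $r\geq1$ is \emph{polynomial} if for every $p$ its $p$-th moment is at most $C_pr^{C_p}$.

In~\eqref{eq:face}, if the level $a-3$ is reached at all, it is reached within one tour. So adjacent inner vertices of the dissection have labels differing by at most $13$. If it is never reached, then $a-3<\ell_{\min}+6$. Hence a node within distance $r$ of the hexagon has label at most $\ell_{\min}+13r$.

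Now consider a polyhedral skeleton and the dissection obtained from it in Lemma~\ref{lem:insert}(b). A vertex within distance $r$ of the poles is within distance $2r$ of the hexagon in the dissection. By Lemmas~\ref{lem:insert}(b) and~\ref{lem:low}, the number of such vertices is polynomial. By planarity, so is the number of edges incident with them. The same holds trivially for the other two kinds of skeleton.

In the process (B2), retain a subnetwork if its edge has an end within distance $r$ of the poles in its parent's skeleton. Substitution does not shorten distances. So every vertex within distance $r$ of the poles of the whole network is a pole of a subnetwork reached through retained ones. By Lemma~\ref{lem:branch}(b), the number of these vertices is polynomial.

In the process (B3), retain the children of a vertex that are within distance $r$ of it. Their number is polynomial, by the previous paragraph and the comparison of blocks with networks. Lemma~\ref{lem:branch}(b) now shows that the size of the ball of radius $r$ around the root of $\bG$ is polynomial.

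Since $\Prob(|\bG|=n)\asymp n^{-5/2}$, a sum over the possible centres gives $\E\,V_r(G_n)^q\leq C_qn^{7/2}r^{C_q}$ for every $q$. Take $q$ large compared with $p/\eps$ and apply Jensen's inequality.
\end{proof}

\subsection{Deleting edges}
A \emph{fork} is a vertex adjacent to at least two leaves. For a connected graph $G$, let $s(G)$ be the least positive integer such that every set $R(u,v)$ with more than $s(G)$ vertices contains a fork. Put
$$L(G)=2V_{s(G)}(G).$$
Note that $\Delta(G)\leq L(G)\leq2|G|$.

\begin{lemma}\label{lem:delete}
If $G$ is connected and $A$ is a set of its edges, then $|\beta(G)-\bb(G-A)|\leq L(G)\,|A|$.
\end{lemma}

\begin{proof}
Assume that $A$ is not empty. Put $H=G-A$ and $s=s(G)$, and let $S$ be the set of ends of the edges in $A$. For all vertices $u,w$,
$$d_G(u,w)=\min\Bigl\{d_H(u,w),\ \min_{x\in S}\bigl(d_H(u,x)+d_G(x,w)\bigr)\Bigr\}.$$
So if $Q$ resolves $G$, then $Q\cup S$ resolves $H$. It also meets every component of $H$. Hence $\bb(H)\leq\beta(G)+2|A|$, as in~\cite{EFKY}.

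For the other direction, let $Q$ be the union of minimum resolving sets of the components of $H$. Let $S'$ be the set of vertices within distance $s$ of $S$ in $G$, so that $|S'|\leq L(G)|A|$. We show that $Q\cup S'$ meets each set $R=R(u,v)$ of $G$. Since $u,v\in R$, we may assume that $u,v\notin S'$.

Suppose that $R$ contains a fork $z$. If $z\in S$, we are done. Otherwise $z$ keeps its leaves in $H$, and $Q$ contains one of them. All leaves adjacent to $z$ belong to $R$, so $Q$ meets $R$.

Suppose that $R$ contains no fork, so that $|R|\leq s$. If $y$ is closer to $u$ than to $v$, then so is every vertex on a shortest path from $u$ to $y$. Hence every vertex of $R$ is within distance $s-1$ of $u$ or of $v$. Let $\partial R$ be the set of vertices outside $R$ with a neighbour in $R$. Each $x\in\partial R$ satisfies $d_G(u,x)=d_G(v,x)\leq s$. As $u,v\notin S'$, these distances are the same in $H$. Every path from $u$ or $v$ to a vertex $w\notin R$ passes through $\partial R$, so
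$$d_H(u,w)=\min_{x\in\partial R}\bigl(d_H(u,x)+d_H(x,w)\bigr)=d_H(v,w).$$
Thus the vertex of $Q$ that resolves $u$ and $v$ in $H$ lies in $R$.
\end{proof}

\begin{lemma}\label{lem:forks}
For every $p$ we have $\Prob(s(G_n)>2\log^2n+2)=O(n^{-p})$.
\end{lemma}

\begin{proof}
Choose a connected planar graph $G$ with at least three vertices, with probability proportional to $\omega(G)$. Let $G^-$ be obtained by deleting its leaves. Given $G^-$, the numbers of leaves at its vertices are independent Poisson variables of mean $\rho$. They are conditioned to be positive at the leaves of $G^-$, and to be at least $2$ if $G^-$ is a single vertex. So the vertices of $G^-$ are forks independently, each with probability at least some $c>0$.

The set $R(u,v)\cap V(G^-)$ depends only on $G^-$, on the vertices of $G^-$ nearest to $u$ and $v$, and on whether $u$ and $v$ are leaves. This gives at most $4|G^-|^2$ sets, all determined by $G^-$. If $|G^-|\leq n$, the probability that one of them has at least $\log^2n$ vertices and no fork is at most $4n^2(1-c)^{\log^2n}$.

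A leaf in $R(u,v)\setminus\{u,v\}$ has its neighbour in $R(u,v)$. So a set $R(u,v)$ with no fork and with $t$ vertices in $G^-$ has at most $2t+2$ vertices. Finally, condition on the event $|G|=n$, whose probability has order $n^{-7/2}$.
\end{proof}

Lemma~\ref{lem:forks} and Theorem~\ref{thm:stable}(i) give $\E\,L(G_n)^p=O(n^\eps)$ for all $p$ and $\eps>0$. Together with Lemma~\ref{lem:delete} and Markov's inequality, this proves Theorem~\ref{thm:stable}(ii). It also shows that $L(X)$ is light for every dominated $X$. In particular,
\begin{equation}\label{eq:light}
L(\bG),\ L(\bD^+)\text{ and }L(\Gamma)\text{ are light.}
\end{equation}

\section{Asymptotic analysis}\label{sec:asym}

A \emph{piece} of a marked tree is a connected set of nodes, together with their marks and the marked stems in their slots. A slot that leads to a node outside the piece is a \emph{hole}. We regard a piece $\pi$ as a marked tree with holes, so that $m(\pi)$, $|\pi|$ and $\hgt(\pi)$ are defined. Always $m(\pi)\leq3|\pi|+1$.

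A \emph{statistic} is a real function $Y$ of pieces. It is \emph{almost additive} if there is a light variable $W$ such that
\begin{equation}\label{eq:almost}
\Bigl|Y(\pi)-\sum_{i=1}^jY(\pi_i)\Bigr|\leq W\,(j+k)\,(1+\hgt(\pi))^{3/5}
\end{equation}
whenever a piece $\pi$ of $\bT$ that contains the root and has $k$ holes is partitioned into pieces $\pi_1,\dots,\pi_j$. The variable $W$ may depend on the frame. The statistic is \emph{additive} if we can take $W=0$. It is \emph{integrable}, or \emph{square integrable}, if its value on the piece formed by the root of $\bT$ alone has that property. Let $\bT^{(n)}$ be $\bT$ conditioned on $|\bT|=n$.

\begin{proposition}\label{prop:tree}
There is a linear functional $\nu$ on the integrable almost additive statistics with the following properties.
\begin{itemize}
\item[(i)] If $Y$ is additive, then $\nu(Y)=\E Y(\pi_0)/\E m(\pi_0)$, where $\pi_0$ is the piece formed by generations $0$ and $1$ of $\bT_\bullet$.
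\item[(ii)] The ratio $m(\bT^{(n)})/n$ converges in probability to $1/\nu(|\cdot|)$.
\item[(iii)] If $Y$ is square integrable and $\nu(Y)=0$, then $\E[Y(\bT)^2/m(\bT)]<\infty$, and $Y(\bT^{(n)})/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$ for some $\sigma\geq0$.
\end{itemize}
\end{proposition}

The proof occupies this section. The root is black unless we say otherwise, and $h$ runs over $2,4,8,\dots$

\subsection{Independent pieces}
Call a node \emph{$h$-good} if its generation is a multiple of $h$ and it has a descendant $h$ generations later. If $\hgt(\bT)\geq h$, cutting above all $h$-good nodes splits $\bT$ into \emph{$h$-pieces}, each of height less than $2h$.

Given the top piece, the subtrees in its holes are independent copies of $\bT_\bullet$ conditioned to have height at least $h$. So the $h$-pieces form a Galton--Watson tree whose individuals are independent copies of a random piece $\Pi_h$. Each generation that is a multiple of $h$ contains on average $q_h$ nodes that are $h$-good. The number of holes of $\Pi_h$ is bounded, non-constant and of mean $1$. A $2h$-piece is a union of $h$-pieces, and this partition is determined by the $2h$-piece alone.

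We need one identity. Let $h'$ be a power of two with $h'\geq h$, let $\varphi(\bT_\bullet)$ be integrable, and write $\bT_v$ for the subtree at $v$. Sum $\varphi(\bT_v)$ over the nodes $v$ of the top $h'$-piece whose generation is a multiple of $h$. Then
\begin{equation}\label{eq:mass}
\E\Bigl[\sum_v\varphi(\bT_v);\ \hgt(\bT)\geq h'\Bigr]=\frac{h'}h\,\E\,\varphi(\bT_\bullet).
\end{equation}
To see this, let $a$ be the expectation of the corresponding sum over the whole tree on the event $\hgt(\bT)<h'$. Add $a$ to the left-hand side. The result counts the generations before $h'$, which contribute the right-hand side. It also counts the subtrees of height less than $h'$ rooted in generation $h'$, which contribute $a\,\E Z_{h'}=a$.

Define
$$\nu_h=\frac{\E Y(\Pi_h)}{\E m(\Pi_h)},\qquad X_h=Y-\nu_hm.$$
Apply~\eqref{eq:mass} with $h=2$ and $\varphi=m(\pi_0)$, and also, for additive $Y$, with $\varphi=Y(\pi_0)$. It follows that $\E m(\Pi_h)\asymp h^2$, and that for additive $Y$ every $\nu_h$ has the value in (i). By~\eqref{eq:GW} we also have $\|m(\Pi_h)\|_2=O(h^2)$.

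For a $2h$-piece $\pi$, let $e_h(\pi)$ be $Y(\pi)$ minus the sum of $Y$ over its $h$-pieces. We bound it by~\eqref{eq:almost}, conditioning on the event $\hgt(\bT)\geq2h$, whose probability has order $1/h$. Here $j+k$ is at most the number of $h$-good nodes in generations $0,h,2h,3h$. Given $Z_{ih}$, the number in generation $ih$ is binomial with parameters $Z_{ih}$ and $q_h$. So by~\eqref{eq:GW} the conditional fourth moment of $j+k$ is bounded. That of $W$ is $O(h^\eps)$. Hence
$$\|e_h(\Pi_{2h})\|_2=O(h^{2/3}).$$

By~\eqref{eq:mass} with $h'=2h$, the sum of $X_h$ over the $h$-pieces of $\Pi_{2h}$ has mean zero. Thus $\E e_h(\Pi_{2h})=(\nu_{2h}-\nu_h)\E m(\Pi_{2h})$, and $\nu_{2h}-\nu_h=O(h^{-4/3})$. We define $\nu(Y)=\lim\nu_h$. This functional is linear and satisfies (i).

\subsection{Second moments}
Assume now that $Y$ is square integrable and $\nu(Y)=0$, so that $\nu_h=O(h^{-4/3})$. Let $S_h$ be the sum of $X_h$ over the $h$-pieces of $\bT$. Let $M_h$ be the sum of $e_h-(\nu_{2h}-\nu_h)m$ over the $2h$-pieces. Both sums are empty if the tree is too short, and $M_h=S_{2h}-S_h$ when $\hgt(\bT)\geq2h$.

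Let $H$ be the power of two with $H\leq\hgt(\bT)<2H$. The whole tree is a single $H$-piece. So, for every power of two $h_0$ with $2\leq h_0\leq H$,
$$Y(\bT)=S_{h_0}+\sum_{h\geq h_0}M_h+\nu_H\,m(\bT).$$

Given the earlier pieces, each term of $M_h$ is centered and has variance $O(h^{4/3})$. For $t\geq2h$, the expected number of terms rooted in generations up to $t$ is $O(t/h^2)$. Hence $\E[M_h^2;\hgt(\bT)\leq t]=O(th^{-2/3})$. Also $\E[m(\bT)^2;\hgt(\bT)<2h]=O(h^3)$ by~\eqref{eq:GW}. Summing over the dyadic scales gives
\begin{equation}\label{eq:approx}
\E\bigl[(Y(\bT)-S_{h_0})^2;\ h_0\leq\hgt(\bT)\leq t\bigr]\leq C\bigl(th_0^{-2/3}+t^{1/3}\bigr).
\end{equation}
The same orthogonality gives $\E[S_2^2;\hgt(\bT)\leq t]=O(t)$. Therefore, for $t\geq1$,
\begin{equation}\label{eq:L2}
\E\bigl[Y(\bT)^2;\ \hgt(\bT)\leq t\bigr]\leq Ct.
\end{equation}
This extends to a white root: apply~\eqref{eq:almost} to the root and its subtrees, and note that $\E[W^2(1+\hgt(\bT))^{6/5};\hgt(\bT)\leq t]=O(t)$.

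Consider the event $t/2<\hgt(\bT)\leq t$. Its part with $m(\bT)\geq t^{3/2}$ contributes $O(t^{-1/2})$ to $\E[Y(\bT)^2/m(\bT)]$. The remaining part depends only on the shape of the tree, and by~\eqref{eq:thin} it has probability at most $C\exp(-ct^{1/4})$. Partitioning the tree into single nodes in~\eqref{eq:almost} shows that it contributes at most $Ct^C\exp(-ct^{1/4})$. Summing over dyadic $t$ proves the first claim of (iii).

\subsection{Trees of size at least $n$}
We claim that for some $\sigma\geq0$, conditionally on $|\bT_\bullet|\geq n$,
\begin{equation}\label{eq:smooth}
\frac{Y(\bT_\bullet)}{\sqrt{|\bT_\bullet|}}\longrightarrow\mathcal N(0,\sigma^2),\qquad\frac{m(\bT_\bullet)}{|\bT_\bullet|}\longrightarrow\frac1{\nu(|\cdot|)}
\end{equation}
in distribution. Fix $h$. The event $\hgt(\bT)<h$ is negligible under this conditioning, since $|\bT|$ is integrable on it.

Let $\kappa(\pi)$ be the number of holes of $\pi$. Choose $\theta$ so that $X_h'=X_h-\theta(\kappa-1)$ is uncorrelated with $\kappa$ under the law of $\Pi_h$. Since $\kappa-1$ sums to $-1$ over the pieces of a tree, replacing $X_h$ by $X_h'$ changes $S_h$ only by a constant.

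Take infinitely many independent copies of $\bT_\bullet$ conditioned to have height at least $h$, and list their $h$-pieces in depth-first order. This is an i.i.d.\ sequence, and the trees end at the successive new minima of the partial sums of $\kappa-1$. By Donsker's theorem, the rescaled partial sums of $\kappa-1$ and of $X_h'$ converge jointly to independent Brownian motions. The partial sums of $|\pi|$ and $m(\pi)$ obey the law of large numbers.

In the limit, the first tree of size at least $n$ corresponds to the first excursion of the first Brownian motion above its running minimum whose length exceeds $1/\E|\Pi_h|$; compare~\cite{Ald}. The ends of this excursion are independent of the second Brownian motion. This proves~\eqref{eq:smooth} with $S_h$ in place of $Y$, and with variance $\sigma_h^2=\E X_h'(\Pi_h)^2/\E|\Pi_h|$.

We have $\Prob(|\bT_\bullet|\geq n)\asymp n^{-1/2}$. Use~\eqref{eq:GW}, and~\eqref{eq:approx} with $t=A\sqrt n$. For all $A,\delta>0$ we obtain
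$$\limsup_{n\to\infty}\Prob\bigl(|Y(\bT_\bullet)-S_h|>\delta\sqrt n\ \big|\ |\bT_\bullet|\geq n\bigr)\leq C\bigl(A^{-1}+A\delta^{-2}h^{-2/3}\bigr).$$
Letting $h\to\infty$ and then $A\to\infty$, we see that the laws $\mathcal N(0,\sigma_h^2)$ form a Cauchy sequence and that~\eqref{eq:smooth} holds with $\sigma=\lim\sigma_h$.

By taking differences, \eqref{eq:smooth} also holds conditionally on $an\leq|\bT_\bullet|<bn$, for any $0<a<b$. By Lemma~\ref{lem:local} and approximation by step functions, it then holds for every mixture of the trees $\bT_\bullet^{(k)}$, $n/2<k\leq n$, whose weights are $n^{-1}(\psi(k/n)+o(1))$ uniformly in $k$, with $\psi$ continuous.

\subsection{Trees of size exactly $n$}
Fix either colour for the root. For small $\eta>0$, choose $g\sim\eta\sqrt n$ such that generation $g$ is black, and put $z=\E Z_g$. Thus $z=1$ for a black root and $z=2p_\circ$ for a white one.

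Let $\bT^*$ be the tree biased by $Z_g$. Removing the subtree of its chosen node leaves a piece $U$ with one hole. Write $u\circ\tau$ for the result of filling the hole of $u$ with $\tau$. Then
$$\Prob(\bT=u\circ\tau)=z\,\Prob(U=u)\,\Prob(\bT_\bullet=\tau).$$
If $|u|<n/2$ and $|u|+|\tau|=n$, the pair $(u,\tau)$ is determined by $u\circ\tau$. Moreover, Lemma~\ref{lem:local} gives $z\,\Prob(|\bT_\bullet|=n-|u|)\geq(1-o(1))\Prob(|\bT|=n)$, uniformly in such $u$. So there is a coupling in which
\begin{equation}\label{eq:couple}
\bT^{(n)}=U\circ\bT_\bullet^{(n-|U|)}\quad\text{with probability at least }\Prob(|U|<n/2)-o(1).
\end{equation}

Apart from one extra term when the root is white, $|U|$ is a sum of $\lfloor g/2\rfloor$ independent copies of an aperiodic variable whose tail is asymptotic to $ck^{-1/2}$. By Gnedenko's local limit theorem~\cite{GK},
$$\Prob(|U|=k)=n^{-1}\bigl(\psi_\eta(k/n)+o(1)\bigr)$$
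uniformly in $k$. Here $\psi_\eta$ is the continuous density of $\eta^2$ times a fixed positive $1/2$-stable variable. Hence, given $|U|<n/2$, the limits~\eqref{eq:smooth} hold for $\bT_\bullet^{(n-|U|)}$. Also, $|U|/n\to0$ in probability when first $n\to\infty$ and then $\eta\to0$. As $m(U)\leq3|U|+1$, this proves (ii).

It remains to show that $Y(U)$ is negligible. By~\eqref{eq:GW}, \eqref{eq:L2} and the Cauchy--Schwarz inequality, for $A\geq1$ and $\delta>0$,
\begin{align*}
\Prob(|Y(\bT^*)|>\delta\sqrt n)&\leq C\,\E[Z_g;\ Z_g>Ag\text{ or }\hgt(\bT)>Ag]\\
&\qquad+CAg\,\Prob(|Y(\bT)|>\delta\sqrt n,\ \hgt(\bT)\leq Ag)\\
&\leq C\bigl(A^{-1/2}+A^2\eta^2\delta^{-2}\bigr).
\end{align*}
A.a.s.\ we have $W\leq n^{1/10}$ and height at most $n^{3/5}$. For $\bT^*$ this follows from the Cauchy--Schwarz inequality. For $\bT^{(n)}$ it follows from the lightness of $W$ and from~\eqref{eq:thin}. So in both trees the error in~\eqref{eq:almost} for a single cut is $o(\sqrt n)$.

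The subtree removed from $\bT^*$ is an unconditioned copy of $\bT_\bullet$, so its value is tight. Therefore $Y(U)/\sqrt n\to0$ in probability when first $n\to\infty$ and then $\eta\to0$. Now~\eqref{eq:couple} gives the second claim of (iii), with the same $\sigma$ for both root colours. This proves Proposition~\ref{prop:tree}.\qed

\section{The uniform model: proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Cutting the graph along the tree}
Let $\pi$ be a piece of $\bT$ with $k$ holes. The first tour around $\bT$ visits $\pi$ in $k+1$ intervals of consecutive corners, which we call \emph{arcs}. By~\eqref{eq:face}, the edge of $K$ belonging to a stem joins the first corners after that stem at two consecutive even levels. Call a stem of $\pi$ \emph{internal} if both corners lie in the same arc as the stem. This can be read off from $\pi$ alone, because a subtree raises the level by $2$, just as a stem does.

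Let $K(\pi)$ be the graph on the black nodes of $\pi$ formed by the edges of the internal stems. Obtain $G(\pi)$ from it by substituting the marks of its vertices and edges, and then adding a disjoint copy of $D^\circ$ for the mark $D$ of every other stem of $\pi$. These graphs depend only on $\pi$, they are subgraphs of $K$ and $\Gamma$ respectively, and $|G(\pi)|=|\pi|$. Put
$$B(\pi)=\bb(G(\pi)),\qquad N(\pi)=N(K(\pi)).$$
When $\bb$ is applied to a dressed network $D$, it means $\bb(D^\circ)$.

\begin{lemma}\label{lem:seam}
The statistics $B$ and $N$ are integrable and almost additive, with $W=C\Lambda L(\Gamma)^3$. Moreover, if $B_0$ is the sum of $\bb$ over the marks of the frame, then
\begin{equation}\label{eq:whole}
|\beta(\Gamma)-B(\bT)-B_0|+|N(K)-N(\bT)|\leq W(1+\hgt(\bT))^{3/5}.
\end{equation}
\end{lemma}

\begin{proof}
Integrability holds because $B(\pi)\leq|\pi|$ and $N$ vanishes on single nodes. Put $\Delta=\Delta(\Gamma)$, and note that $\Delta(K)\leq\Delta$. Suppose that $\pi$ has $k$ holes and that its corners take at most $\lambda$ different levels. We count the edges of $\Gamma$ that have an end in $G(\pi)$ but do not belong to $G(\pi)$.

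Fix an arc. If one of its stems is not internal, the lower of the two even levels of that stem is not reached during the rest of the arc. All such stems with the same lower level have the same lower end: the first corner of that level after the arc, or the corresponding hexagon vertex. So there are $O(\lambda\Delta)$ of these stems, and each accounts for at most $2\Delta$ edges at its poles.

The network of a stem outside the arc can have a pole at a corner of the arc only if that corner is the first of its level in the arc. There are at most $\lambda$ such corners, and each accounts for at most $\Delta$ edges. The networks of the sun do not meet $G(\pi)$. Altogether we have counted $O((k+1)\lambda\Delta^2)$ edges.

Now let $\pi$ contain the root and be partitioned into $\pi_1,\dots,\pi_j$. These pieces have $k+j-1$ holes in total. Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the vertices outside $G(\pi)$. The two disjoint unions
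$$G(\pi)\sqcup\Gamma'\qquad\text{and}\qquad G(\pi_1)\sqcup\dots\sqcup G(\pi_j)\sqcup\Gamma'$$
are both obtained from $\Gamma$ by deleting $O((j+k)\lambda\Delta^2)$ edges. Apply Lemma~\ref{lem:delete} to each and subtract, so that $\bb(\Gamma')$ cancels. By~\eqref{eq:labels} we may take $\lambda=O(\Lambda(1+\hgt(\pi))^{3/5})$. This gives~\eqref{eq:almost} for $B$, and $W$ is light by~\eqref{eq:light}.

The same count in $K$ gives~\eqref{eq:almost} for $N$. For~\eqref{eq:whole}, take $\pi=\bT$ and also delete the $O(\Delta)$ edges at the poles of the networks of the frame.
\end{proof}

Since $\nu(|\cdot|)>0$, we can define
\begin{equation}\label{eq:mu}
\mu=\frac{\nu(B)}{\nu(|\cdot|)},\qquad Y=B-\mu|\cdot|.
\end{equation}
Then $\nu(Y)=0$. For a graph or a dressed network $X$ we likewise write $Y(X)=\bb(X)-\mu|X|$. On a single node, $Y$ is the sum of its values on the marks.

\subsection{The marks}
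The sizes of the marks have tails of order $k^{-3/2}$, so square integrability of $Y$ is not automatic. It holds because the marks are themselves planar graphs, with the same density $\mu$.

\begin{lemma}\label{lem:marks}
The variables $Y(\bG)$ and $Y(\bD)$ are square integrable.
\end{lemma}

\begin{proof}
Both are integrable. Put $y=\E Y(\bG)$. For a dressed network $D$, let $G_u$ be the graph attached at the vertex $u$, and put
$$\Psi(D)=Y(D)-\sum_u(Y(G_u)-y),$$
where $u$ runs over the vertices of the underlying network other than the poles. Suppose that the skeleton of $D$ carries the subnetworks $D_i$, and let $y_i$ be the mean of $Y$ for the type of $D_i$. Put
$$I(D)=Y(D)-\sum_i(Y(D_i)-y_i)-\sum_{u\text{ in the skeleton}}(Y(G_u)-y),$$
again omitting the poles. For a single edge, $I=0$. For each type, $I$ has the same mean as $Y$, and $\Psi(D)=I(D)+\sum_i(\Psi(D_i)-y_i)$. So $\Psi(\bD)-\E Y(\bD)$ is the sum of the centered values of $I$ over all individuals of the process (B2). By Lemma~\ref{lem:branch}(a), $\Psi(\bD)$ is square integrable provided that $I$ is square integrable for each kind of skeleton.

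If the skeleton is a path or a bundle with $k$ edges, delete the edges of the $D_i$ at their poles. Lemma~\ref{lem:delete} gives $|I|\leq Ck\,L(D^+)^2$, which is light.

For the polyhedral case, let $A(\pi)$ be the sum over the marks of $\pi$ of their values of $Y$, each minus its mean. This statistic is additive, and $\nu(A)=0$ by Proposition~\ref{prop:tree}(i). Hence $\widetilde Y=Y-A$ is almost additive, is bounded on single nodes, and satisfies $\nu(\widetilde Y)=0$. Proposition~\ref{prop:tree}(iii) gives $\E[\widetilde Y(\bT)^2/m(\bT)]<\infty$.

Let $\tau$ be the tree obtained from $D$ in Lemma~\ref{lem:insert}(b). The graph of $\tau$ and its frame has the same non-trivial marks as $D^+$, and the two graphs agree after the deletion of boundedly many vertices. By Lemma~\ref{lem:delete} and~\eqref{eq:whole},
$$|I(D)-\widetilde Y(\tau)|\leq C\,L(D^+)^2+CW(1+\hgt(\tau))^{3/5},$$
where $W$ is evaluated at $\tau$ and its frame. Now Lemma~\ref{lem:insert}(b) and the inequality $m>\hgt$ give
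$$\E I^2\leq C+C\,\E\bigl[\widetilde Y(\bT)^2/m(\bT)\bigr]+C\,\E\bigl[W^2(1+\hgt(\bT))^{1/5}\bigr].$$
The last term is finite by~\eqref{eq:GW} and H\"older's inequality. Thus $\Psi(\bD)$ is square integrable.

Next put $I(\bG)=Y(\bG)-\sum_u(Y(G_u)-y)$, where $u$ runs over the children of the root in (B3). Turn the $J$ blocks at the root into dressed networks $D_1,\dots,D_J$, leaving out the graphs attached at their second poles. Deleting the edges of these networks at their poles, we obtain from Lemma~\ref{lem:delete} that
$$I(\bG)=\sum_{i=1}^J\Psi(D_i)+O\bigl((J+1)L(\bG)^2\bigr).$$
By (B3) the sum is compound Poisson with square integrable terms. So $I(\bG)$ is square integrable. The variable $Y(\bG)-y$ is the sum of the centered values of $I$ over the process (B3), so it is square integrable by Lemma~\ref{lem:branch}(a).

Finally, $Y(\bD)-\Psi(\bD)$ is a sum of independent centered copies of $Y(\bG)$, and the number of terms has finite mean.
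\end{proof}

\subsection{The normal limit law}
Let $(\Gamma_n,K_n)$ be $(\Gamma,K)$ conditioned on $|\Gamma|=n$, with uniformly random labels. The frame is independent of $\bT$ and has size $j$ with probability $O(j^{-5/2})$. By Lemma~\ref{lem:local},
$$\Prob(|\Gamma|=n)\sim\Prob(|\bT|=n)\asymp n^{-3/2},$$
and the frame remains tight under the conditioning. Given a frame of size $j$, the tree is $\bT^{(n-j)}$. As before, the right-hand side of~\eqref{eq:whole} is a.a.s.\ $o(\sqrt n)$. Lemma~\ref{lem:marks} and Proposition~\ref{prop:tree}(iii) therefore give
\begin{equation}\label{eq:cltGamma}
\frac{\beta(\Gamma_n)-\mu n}{\sqrt n}\longrightarrow\mathcal N(0,\sigma^2)
\end{equation}
for some $\sigma\geq0$.

\begin{lemma}\label{lem:TV}
The total variation distance between $\Gamma_n$ and $G_n$ tends to $0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tree}(iii) to $X-\nu(X)m$, where $X$ is either $N$ or the number of black nodes. Together with Proposition~\ref{prop:tree}(ii) and~\eqref{eq:whole}, this shows that
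$$n^{-1}\bigl(|K_n|,\ e(K_n),\ N(K_n)\bigr)\longrightarrow(a_1,a_2,a_3)$$
in probability, for some constants $a_1,a_2,a_3$. By~\eqref{eq:law} and (B1), $\Prob(|\Gamma|=n,\ N(K)\leq\delta n)\leq C\delta n^{-3/2}$. So $a_3>0$.

Call a pair \emph{$\eps$-typical} if its three ratios are within $\eps$ of $a_1,a_2,a_3$. Let $\mathcal A$ be the set of pairs $(G,K')$ with $|G|=n$ and $|K'|\geq n/2$ that are not $\eps$-typical. Insertion changes each of the three counts by $O(1)$. So, by Lemma~\ref{lem:insert}(a),
$$n^2\sum_{(G,K')\in\mathcal A}\omega(G)\leq C\,\Prob\bigl(|\Gamma|=n+3\text{ and $(\Gamma,K)$ is not $\eps/2$-typical}\bigr)=o(n^{-3/2}).$$
The connected planar graphs on $n$ vertices have total weight of order $n^{-7/2}$. Hence a.a.s.\ $G_n$ belongs to no pair in $\mathcal A$.

By Theorem~\ref{thm:known}(b), it follows that $a_1=\alpha$ and that $G_n$ a.a.s.\ has an $\eps$-typical component. For small $\eps$ and large $n$, a graph has at most one such component, because $\alpha>1/2$ and two $3$-connected components share at most two vertices.

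So both $G_n$ and $(\Gamma_n,K_n)$ are concentrated on the $\eps$-typical pairs. On these pairs the law of $G_n$ is uniform, and the weight~\eqref{eq:law} is constant up to a factor $1+O(\eps)$. Let $\eps\to0$.
\end{proof}

Consequently~\eqref{eq:cltGamma} holds with $G_n$ in place of $\Gamma_n$.

\subsection{Positivity and the local limit law}
We define two rooted trees $H_1$ and $H_2$ on seven vertices. In both, the root is adjacent to two leaves $a,b$ and to a vertex $z$, and a set $X$ of three further vertices hangs from $z$. In $H_1$ the set $X$ consists of a leaf and a path with two vertices. In $H_2$ it consists of three leaves.

\begin{lemma}\label{lem:switch}
Replacing a pendant copy of $H_1$ by one of $H_2$ in a connected graph increases the metric dimension by exactly $1$.
\end{lemma}

\begin{proof}
Let $k_0$ be the least size of a set $Q$ outside $X$ such that $Q\cup\{z\}$ resolves all pairs outside $X$. This number is the same for both graphs. We show that the graph containing $H_i$ has dimension $k_0+i$.

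Two neighbours of $z$ in $X$ are resolved only by vertices in their own branches. So a resolving set contains at least $i$ vertices of $X$. On pairs outside $X$ these vertices act as $z$ does. This gives the lower bound.

For the upper bound, take an optimal $Q$. It contains $a$ or $b$, say $a$. Add to it $i$ leaves of $X$ that are adjacent to $z$. The added leaves determine the distance to $z$ of every other vertex. Hence all pairs outside $X$ are resolved, and so are all pairs in $X\cup\{z\}$. Finally, $d(w,a)=d(w,z)+2$ for $w\in X\cup\{z\}$, while $d(w,a)\leq d(w,z)$ for every other $w$.
\end{proof}

For $n\geq15$, the pendant copies of $H_1$ and $H_2$ in $G_n$ are pairwise disjoint. Switching one of them does not affect the others. Condition on their vertex sets and roots and on the rest of the graph, and let $M$ be their number. Each is then a copy of $H_2$ independently, with a fixed probability $\theta\in(0,1)$. By Lemma~\ref{lem:switch}, $\beta(G_n)$ is conditionally a constant plus a binomial variable with parameters $M$ and $\theta$.

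By Theorem~\ref{thm:known}(c), $M\geq cn$ with probability $1-O(e^{-cn})$. Since $\beta(G_n)\geq M$, we obtain $\mu>0$. Put $p_n(k)=\Prob(\beta(G_n)=k)$. The standard bounds for binomial probabilities give
\begin{equation}\label{eq:smoothing}
\sup_kp_n(k)=O(n^{-1/2}),\qquad\sup_k|p_n(k+1)-p_n(k)|=O(n^{-1}).
\end{equation}
The first bound shows that the limit in~\eqref{eq:cltGamma} is not degenerate, so $\sigma>0$. By the second, for each $\delta>0$,
$$\sqrt n\,p_n(k)=\frac1\delta\,\Prob\bigl(k\leq\beta(G_n)<k+\delta\sqrt n\bigr)+O(\delta)+o(1)$$
uniformly in $k$. The distribution functions in the normal limit law converge uniformly. Letting $n\to\infty$ and then $\delta\to0$ proves the local limit law for $G_n$.

It remains to treat $P_n$. If no component has more than $n/2$ vertices, some union of components has between $n/3$ and $2n/3$ vertices. By Theorem~\ref{thm:known}(a) this has probability $O(n^{-5/2})$. Otherwise, condition on the graph outside the largest component, and suppose that it has $j$ vertices. Then $\beta(P_n)$ is distributed as $\beta(G_{n-j})$ plus a fixed integer between $0$ and $j$. By Theorem~\ref{thm:known}(b), $j$ is bounded in probability. The local limit law for $P_n$ now follows from that for $G_n$, with the first bound in~\eqref{eq:smoothing} controlling the large values of $j$. It implies the normal limit law, and Theorem~\ref{thm:main} is proved.\qed

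\begin{remark}
Since $\beta(P_n)\leq n$, Theorem~\ref{thm:main} gives $\E\beta(P_n)=(\mu+o(1))n$. It also shows that the variance is at least $(\sigma^2+o(1))n$. We have not proved the matching upper bound, which would need uniform integrability. In contrast with the case of trees, the constants are obtained only as limits, through~\eqref{eq:mu} and Section~\ref{sec:asym}, and we know no closed form for them.
\end{remark}

\end{document}
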